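\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\CA{{\mathcal A}}
\def\CJ{{\mathcal J}}
\def\CO{{\mathcal O}}
\def\CP{{\mathcal P}}
\def\CV{{\mathcal V}}
\def\CX{{\mathcal X}}
\def\CZ{{\mathcal Z}}
\def\sD{{\mathsf D}}
\def\sL{{\mathsf L}}
\def\mb{{\mathbf m}}
\def\d{{\mathrm d}}
\def\la{\langle}
\def\ra{\rangle}
\def\proj{\operatorname{proj}}
\def\tr{\operatorname{tr}}
\def\rank{\operatorname{rank}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Domains with an addition formula]
{Domains and surfaces on which orthogonal polynomials have an addition formula}
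\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An addition formula writes the reproducing kernels of orthogonal polynomials of several variables as averages of
Jacobi polynomials of one variable. We determine the compact domains and algebraic surfaces on which some weight
function has such a formula. Under mild regularity assumptions on the domain, they are exactly the sets of positive
elements of trace one and bounded rank in Euclidean Jordan algebras, and on each of these sets we give the formula.
The domain is not assumed to be convex, and the weight is only assumed to be positive almost everywhere. In
particular, the tetrahedron, the ellipsoid and the cone are the only such solids in three variables. On a double cone
or a hyperboloid, no weight has an addition formula for the full space of orthogonal polynomials.
\end{abstract}

\maketitle

\section{Introduction}

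Fourier orthogonal series in several variables are well understood on only a few domains, and on most of these the
theory starts from a closed formula for the reproducing kernels. The formulas were found one domain at a time, and
there has been no criterion that tells whether a given domain has one.

The prototype is the unit sphere. There the space of spherical harmonics of degree $n$ has two properties:
\begin{enumerate}[\quad (I)]
\item it is an eigenspace of a second order differential operator;
\item its reproducing kernel is a Gegenbauer polynomial of degree $n$ in $\la x,y\ra$.
\end{enumerate}
On other domains (II) survives in an averaged form. Following Xu \cite[Definition 6.1]{X21}, we say that the
reproducing kernels $P_n$ of a weight function satisfy an \emph{addition formula} if
\begin{equation}\label{eq:add}
   P_n(x,y)=\int_{-1}^1 Z_n(t)\,\d\tau_{x,y}(t),\qquad n=0,1,2,\ldots,
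\end{equation}
where $Z_n$ is a normalized Jacobi polynomial and $\tau_{x,y}$ is a probability measure that does not depend on $n$.
Such a formula gives a convolution structure, and it reduces many questions on the Fourier orthogonal series to one
variable.

Addition formulas are known on the ball \cite{X99}, on the simplex \cite{DX}, on the cone and its surface
\cite{X20}, and on wrapped products of a ball or a sphere with a simplex \cite{X26}. For the double cone and the
hyperboloid, Xu \cite{X21} obtained one only after restricting the polynomials to a fixed parity in the axis
variable. In \cite{X26} he asks how many domains have the two properties, and he observes that they tend to occur
together.

The purpose of this paper is to find all domains that have property (II). Let $\CJ_1,\ldots,\CJ_s$ be simple
Euclidean Jordan algebras, such as $\RR$, a spin factor, or an algebra of Hermitian matrices. We call the set
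$$
  \Big\{(y_1,\ldots,y_s):\ y_i\in\CJ_i,\ \ y_i\ge0,\ \ \rank y_i\le\kappa_i,\ \ \sum \tr y_i=1\Big\}
$$
a \emph{Jordan stratum}. Our main result, Theorem \ref{thm:main}, states that a compact domain or surface carries a
weight with an addition formula if and only if it is affinely equivalent to a Jordan stratum. The standing
assumptions hold for every Lipschitz domain, every convex body, every compact semialgebraic set that is the closure of
its interior, and the quadratic surfaces of \cite{X20,X21,X26}. Thus a solid domain with an addition formula is
necessarily convex, and the parity restriction in \cite{X21} cannot be removed by any choice of weight. The list also
contains the sets of density matrices and their subsets of bounded rank. We classify the domains only; we do not
determine all the weights on them that have an addition formula.

Earlier classifications concern property (I); see Krall and Sheffer \cite{KS} and Bakry, Orevkov and Zani
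\cite{BOZ}. Their methods start from a differential operator with polynomial coefficients, and \eqref{eq:add} does
not provide one. Indeed, the cone has weights that satisfy (II) and not (I) \cite{X20}. What \eqref{eq:add} does
provide is the generator of a Markov process, which may have jumps.

We use this generator to show that the operators in the three-term relation commute modulo compact operators. Their
joint symbols are ellipses inscribed in the domain, and these ellipses turn out to be the geodesics of a Riemannian
metric. The functions that restrict to trigonometric polynomials of degree one on all geodesics then form a Jordan
algebra, and Siciak's extremal function identifies the domain with one of its strata. The relation between inscribed
ellipses and the extremal function is due, for convex bodies, to Baran \cite{Ba} and to Burns, Levenberg, Ma'u and
R\'ev\'esz \cite{BLMR}. The metric is the Baran metric. Piazzon \cite{Pi} related it to orthogonal polynomials on the
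ball, the simplex and the sphere, where it is Riemannian. Complexified geodesics appear as leaves of a Monge--Amp\`ere
foliation in the work of Lempert and Sz\H{o}ke \cite{LS}. On a Jordan stratum the metric is the Bures metric, studied
in this generality in \cite{CJS}.

The paper has the following plan. Section 2 fixes the setting. Section 3 states the classification and derives the
addition formula on a Jordan stratum. The converse takes three sections: the ellipses are constructed in Section 4,
the metric in Section 5, and the Jordan algebra in Section 6. The facts on Jordan algebras that we quote are listed in
Appendix \ref{app}.

\section{Preliminary}

The three subsections describe the domains and weights, the extremal function, and the Jordan strata. The letters
$c$ and $C$ denote positive constants that may change from line to line.

\subsection{Domains and orthogonal polynomials}
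Let $\Omega\subset\RR^m$ be compact and not contained in a hyperplane. Let $\CX$ be its Zariski closure in $\CC^m$,
and let $\widehat\CX\subset\CC^{m+1}$ be the closure of $\{(tz,t):z\in\CX,\ t\in\CC\}$. We assume that $\CX$ is
irreducible of dimension $d\ge1$. The regular real points of $\CX$ form a manifold of dimension $d$, and $\Omega^\circ$
denotes the interior of $\Omega$ in this manifold. If $d=m$, then $\CX=\CC^d$ and we call $\Omega$ \emph{solid}. The
extremal function of $\Omega$ is
$$
  V(z)=\sup\Big\{\tfrac1n\log|p(z)|:\ n\ge1,\ \deg p\le n,\ \|p\|_\Omega\le1\Big\},\qquad z\in\CX,
$$
where $\|\cdot\|_\Omega$ is the uniform norm.

\begin{defn}
The set $\Omega$ is admissible if it is the closure of $\Omega^\circ$, the function $V$ is finite and continuous on
$\CX$, and the variety $\widehat\CX$ is normal.
\end{defn}

Normality is automatic for solid domains, and it holds when $\widehat\CX$ is a quadric of rank at least three.
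Continuity of $V$ is the usual regularity condition of pluripotential theory. For a solid domain it holds if every
boundary point is the end point of a real analytic arc in the interior \cite[Chapter 5]{Kl}. This covers Lipschitz,
convex and semialgebraic domains. For varieties, see \cite{Ze}.

A \emph{weight} is a function $W$, positive almost everywhere on $\Omega^\circ$, whose product with the surface
measure is a probability measure $\mu$ on $\Omega$. Let $\CV_n\subset L^2(\mu)$ be the space of orthogonal polynomials
of degree $n$, let $\proj_n$ be the orthogonal projection onto it, and let $P_n$ be the kernel of $\proj_n$.

Let $\varpi(t)$ be the Jacobi weight $(1-t)^\alpha(1+t)^\beta$, $\alpha,\beta>-1$, normalized to have integral one.
With $p_n$ orthonormal for $\varpi$, put $Z_n(t)=p_n(1)p_n(t)$.

\begin{defn}
The weight $W$ has an addition formula if, for some $\alpha$ and $\beta$, there are probability measures
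$\tau_{x,y}$ on $[-1,1]$ such that \eqref{eq:add} holds for all $x,y\in\Omega$.
\end{defn}

\begin{rem}
In \cite{X21} the measures $\tau_{x,y}$ are images of one measure on a cube, as they will be in Theorem
\ref{thm:formula}. The definition there allows any $\varpi$, although $\varpi$ is a Jacobi weight in all the
examples. Some restriction is needed. If $|P_n|\le C^n$ and $\varpi$ is the Chebyshev weight of a short interval
$[-\varepsilon,\varepsilon]$, then $\sum_n P_n(x,y)\frac{p_n(t)}{p_n(1)}\varpi(t)\,\d t$ is a probability measure that
satisfies \eqref{eq:add}, whatever the domain.
\end{rem}

\subsection{The extremal function and inscribed ellipses}
Let $\Omega$ be admissible. Then $V(\bar z)=V(z)$, and $V$ vanishes exactly on $\Omega$, since real compact sets are
polynomially convex. Near a point of $\Omega^\circ$, some $d$ of the coordinates form a holomorphic chart of $\CX$ in
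which $\Omega$ consists of the real points. All local arguments below take place in such a chart. There $V$ is
plurisubharmonic and, locally uniformly,
\begin{equation}\label{eq:Vbounds}
   c\,|\Im z|\le V(z)\le C\,|\Im z|.
\end{equation}
The lower bound follows by comparison with a cube containing $\Omega$. The upper bound follows from the maximum
principle on half discs in the lines $\Re z+\CC\Im z$.

By an \emph{ellipse} we mean a curve $E(\theta)=x+v\sin\theta+w(1-\cos\theta)$ with real $x,v,w$, possibly
degenerate. It is \emph{inscribed} if $E(\RR)\subset\Omega$. In that case $E(\CC)\subset\CX$, and Bernstein's bound for
trigonometric polynomials gives
\begin{equation}\label{eq:Bern}
   V(E(\zeta))\le|\Im\zeta|,\qquad\zeta\in\CC.
\end{equation}
We call $E$ \emph{extremal} if equality holds for all $\zeta$. Since $V\circ E$ is subharmonic, equality at one nonreal
point suffices. Since $V$ is continuous, the extremal ellipses form a compact set.

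\subsection{Jordan strata}
Let $\CJ=\CJ_1\oplus\cdots\oplus\CJ_s$ be a Euclidean Jordan algebra with unit $e$, whose simple factors $\CJ_i$ have
ranks $r_i$ and Peirce constants $a_i$. We write $(x|y)=\tr(x\circ y)$, $M_uy=u\circ y$ and $Q(u)=2M_u^2-M_{u^2}$, and
we extend these complex linearly to the complexification $\CJ_\CC$. The cone of squares is $\CJ_+$. For matrices,
$Q(u)y=uyu$. Given integers $1\le\kappa_i\le r_i$, the corresponding Jordan stratum is
$$
  \Omega(\CJ,\kappa)=\{y\in\CJ_+:\ \tr y=1,\ \rank y_i\le\kappa_i,\ 1\le i\le s\}.
$$
It is solid in the hyperplane $\tr y=1$ exactly when $\kappa_i=r_i$ for all $i$. Otherwise it lies in the boundary of
its convex hull. The algebra $\RR^{d+1}$ gives the simplex. A spin factor gives the ball for $\kappa=2$ and the sphere
for $\kappa=1$. The sum of a spin factor and $\RR^k$ gives the cones of \cite{X20} when $k=1$ and the wrapped products
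of \cite{X26} in general.

\section{Domains with an addition formula}

We state the classification in the first subsection and prove its sufficiency part in the second.

\subsection{The classification}

\begin{thm}\label{thm:main}
An admissible set $\Omega$ carries a weight with an addition formula if and only if it is affinely equivalent to a
Jordan stratum.
\end{thm}

\begin{cor}\label{cor:list}
Let $\Omega$ be an admissible set that carries a weight with an addition formula.
\begin{enumerate}[\quad 1.]
\item If $\Omega$ is solid, then it is convex, and it is a polytope only if it is a simplex. Up to affine maps, it is a
triangle or a disk in $\RR^2$, and a tetrahedron, a ball or a circular cone in $\RR^3$.
\item If $\Omega$ is a surface in $\RR^3$, then it is, up to affine maps, the sphere or the lateral surface of a single
circular cone.
\end{enumerate}
Furthermore, for $k\ge2$ and $\varrho\ge0$, no weight has an addition formula on either of the sets
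$$
 \{(x,t)\in\RR^{k+1}:\|x\|^2\le t^2-\varrho^2\le1\},\qquad \{(x,t)\in\RR^{k+1}:\|x\|^2=t^2-\varrho^2\le1\}.
$$
\end{cor}

\begin{proof}
A solid stratum is a section of $\CJ_+$, and this cone is polyhedral only if all factors are $\RR$. The simple algebras
of dimension at most four are $\RR$ and the spin factors of dimensions three and four. This gives both lists.

The first displayed set is admissible and not convex. The second lies on a quadric of rank at least three. Its
extremal function is that of the unit ball in the variable $x$, because $p(x,t)$ and $p(x,-t)$ are the roots of a monic
quadratic whose coefficients are polynomials in $x$. Hence it is admissible. It is not a stratum, since its point
$(0,\varrho)$ is interior to its convex hull.
\end{proof}

\begin{rem}
On a solid domain, (II) for some weight implies both (I) and (II) for the constant weight. Property (II) is part of
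Theorem \ref{thm:formula}. For (I), define a matrix $A(y)$ on the stratum by the quadratic form $(y|u^2)-(y|u)^2$ in
$u$. It annihilates the normals at boundary points, so $\operatorname{div}(A\nabla\,\cdot\,)$ is symmetric for the
Lebesgue measure. Its quadratic part is $-x_ix_j$ in affine coordinates, so this operator acts on $\CV_n$ as $-n(n+d)$.
\end{rem}

\subsection{Addition formula on a Jordan stratum}
Let $\Omega=\Omega(\CJ,\kappa)$ have positive dimension. Choose
$$
  \nu_i=\tfrac12\kappa_ia_i\ \ \hbox{if }\kappa_i<r_i,\qquad \nu_i\ge\tfrac12\big((r_i-1)a_i+1\big)\ \ \hbox{if }\kappa_i=r_i,
$$
and put $\gamma=\sum r_i\nu_i\ge1$. Let $R$ be the product of the Riesz measures $R_{\nu_i}$ of Appendix \ref{app}. It
is homogeneous of degree $\gamma$. Hence there is a probability measure $\mu$ on $\Omega$, given by a weight, such that
\begin{equation}\label{eq:polar}
  \int e^{-\tr y}F(y)\,\d R(y)=(\gamma)_n\int_\Omega F\,\d\mu
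\end{equation}
for $F$ homogeneous of degree $n$. If $\Omega$ is solid, the choice $\nu_i=\dim\CJ_i/r_i$ gives the constant weight.

For $x,y\in\Omega$, list the square roots of the $\kappa_i$ largest eigenvalues of $Q(x_i^{1/2})y_i$, for
$1\le i\le s$, in a vector $z(x,y)\in\RR^q$, where $q=\sum\kappa_i$. Let $\tau$ be the probability measure on
$[-1,1]^q$ that is the product of the measures in \eqref{eq:Rosler} for the parameters $(\kappa_i,a_i,\nu_i)$. Let
$Z_n^\lambda=\frac{n+\lambda}{\lambda}C_n^\lambda$, with the usual limit for $\lambda=0$.

\begin{thm}\label{thm:formula}
The reproducing kernels of $\mu$ satisfy
\begin{equation}\label{eq:formula}
   P_n(x,y)=\int_{[-1,1]^q}Z_{2n}^{\gamma-1}\big(\la z(x,y),u\ra\big)\,\d\tau(u),
\end{equation}
and $|\la z(x,y),u\ra|\le1$ for $\tau$-almost every $u$.
\end{thm}

Since $Z_{2n}^\lambda(t)=Z_n(2t^2-1)$ for $(\alpha,\beta)=(\lambda-\frac12,-\frac12)$, this is an addition formula. On
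the simplex it is the known one \cite{DX}.

\begin{proof}
Let $S_j(x,y)=\sum_{|\mb|=j}K_\mb(x,y)/(\nu)_\mb$. The sum runs over tuples of partitions whose $i$-th member has at
most $\kappa_i$ parts, and $K_\mb$ and $(\nu)_\mb$ are the products over the simple factors. For $x\in\Omega$ the
omitted kernels $K_\mb(x,\cdot)$ vanish. Hence \eqref{eq:Laplace} gives
$$
   \int e^{-(u|y)}S_j(x,y)\,\d R(y)=\frac{(u^{-1}|x)^j}{j!}\prod_i\det(u_i)^{-\nu_i}.
$$
Let $p$ be homogeneous of degree $n$, and apply $p(-\partial_u)$ at $u=e$. We have $(e|x)=1$, and the derivative of
$-(u^{-1}|x)$ at $e$ in the direction $h$ is $(h|x)$. By \eqref{eq:polar},
$$
  (\gamma)_{j+n}\int_\Omega S_j(x,y)p(y)\,\d\mu(y)=\frac{p(x)}{(j-n)!}+\hbox{a polynomial of degree less than }n,
$$
where the first term is absent if $n>j$. So the symmetric operator with kernel $S_j$ preserves the polynomials of
degree at most $n$, and it acts as a scalar modulo lower degrees. Each $\CV_n$ is therefore an eigenspace, and
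\begin{equation}\label{eq:Sj}
   S_j(x,y)=\sum_{n=0}^j\frac{P_n(x,y)}{(j-n)!\,(\gamma)_{j+n}}.
\end{equation}
On the other hand, \eqref{eq:Rosler} and the Gegenbauer expansion of a power give
$$
  S_j(x,y)=\int\frac{(2\la z(x,y),u\ra)^{2j}}{(2j)!}\,\d\tau(u),\qquad
  \frac{(2t)^{2j}}{(2j)!}=\sum_{n=0}^j\frac{Z_{2n}^{\gamma-1}(t)}{(j-n)!\,(\gamma)_{j+n}}.
$$
Comparison with \eqref{eq:Sj} proves \eqref{eq:formula} by induction on $n$.

The entries of $z(x,x)$ sum to $1$, so $S_j(x,x)\le4^j/(2j)!$. By \eqref{eq:Sj} the kernel $S_j$ is positive
semidefinite, so the same bound holds for $S_j(x,y)$. Thus all even moments of $\la z(x,y),u\ra$ are at most $1$,
which proves the last claim.
\end{proof}

\section{Addition formula and inscribed ellipses}

From now on $\Omega$ is admissible and $W$ has an addition formula. We first attach a generator to the formula. We
then use it to construct extremal ellipses through all points of $\CX\setminus\Omega$.

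\subsection{The generator}
Define self-adjoint operators on $L^2(\mu)$ by
$$
   \sD=\sum_n n\proj_n,\qquad \sL=\sD(\sD+\alpha+\beta+1).
$$
If $\phi=\sum\Lambda_nZ_n$ is a polynomial of one variable, then $T_\phi=\sum\Lambda_n\proj_n$ has the kernel
$\int\phi\,\d\tau_{x,y}$. This kernel is nonnegative when $\phi\ge0$. Approximating $|\phi|$ from above by polynomials
gives $\|T_\phi f\|_\Omega\le\|\phi\|_{L^1(\varpi)}\|f\|_\Omega$, as in \cite[Section 6]{X21}. We need three
consequences of \eqref{eq:add}.
\begin{enumerate}[\quad (a)]
\item $P_n(x,x)\le\max|Z_n|\le C(n+1)^C$ on $\Omega$.
\item If $F\in C_c^\infty[0,\infty)$, the operators $F(\sD/N)$ are bounded on $C(\Omega)$ uniformly in $N\ge1$. This
follows by summation by parts, because the Ces\`aro kernels of large order of the Jacobi series at the point $1$ are
bounded in $L^1(\varpi)$ \cite[Theorem 9.1.3]{Sz}.
\item Let $T_k$ correspond to the multiple of $(1+t)^k$ with $\Lambda_0=1$. Its kernel $T_k(x,y)$ is a symmetric
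probability density, and its eigenvalues are
$$
   \Lambda_n=\prod_{j=0}^{n-1}\frac{k-j}{k+\alpha+\beta+2+j}=1-\frac{n(n+\alpha+\beta+1)}{k}+O(k^{-2}).
$$
Hence $k(I-T_k)p\to\sL p$ for every polynomial $p$.
\end{enumerate}
We identify a function with the operator of multiplication by it, and we put $e_\xi(x)=e^{i\la\xi,x\ra}$.

\begin{prop}\label{prop:gen}
For affine functions $f$ and $h$, the operator $[[\sL,f],h]$ is bounded on $L^2(\mu)$. Furthermore, there are bounded
measurable positive semidefinite matrices $A(x)$ such that, with $\ell(x,\xi)=\la A(x)\xi,\xi\ra^{1/2}$,
\begin{equation}\label{eq:symbol}
   e_{-N\xi}\,F(\sD/N)\,e_{N\xi}\to F(\ell(\cdot,\xi))\quad\hbox{strongly as }N\to\infty,
\end{equation}
for all $\xi\in\RR^m$ and $F\in C_c[0,\infty)$.
\end{prop}

\begin{proof}
By (c), applied to polynomials of degree two, the measures $k|y-x|^2T_k(x,y)\,\d\mu(y)$ have masses bounded uniformly
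in $k$ and $x$. The kernel of $k[[T_k,f],h]$ is $k(f(x)-f(y))(h(x)-h(y))T_k(x,y)$. By Schur's test these operators are
uniformly bounded, and the first claim follows on letting $k\to\infty$.

Now fix $x$, and compactify $\Omega\setminus\{x\}$ by adding the sphere of directions at $x$. The Taylor remainder
$p(y)-p(x)-\la\nabla p(x),y-x\ra$, divided by $|y-x|^2$, is continuous on this compact space. A weak limit of the above
measures gives the L\'evy--Khintchine representation
\begin{align}\label{eq:LK}
  -\sL p(x)={}&\la b(x),\nabla p(x)\ra+\sum_{i,j}A_{ij}(x)\partial_i\partial_jp(x)\\
   &+\int_{\Omega\setminus\{x\}}\big(p(y)-p(x)-\la\nabla p(x),y-x\ra\big)J(x,\d y).\notag
\end{align}
Here $b$ is affine, $A(x)\ge0$, $J(x,\cdot)\ge0$, and $\tr A(x)+\int|y-x|^2J(x,\d y)\le C$. Polynomials are dense in
$C^2$ of a ball containing $\Omega$. Hence all smooth functions lie in the domain of $\sL$ and satisfy \eqref{eq:LK}.

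Let $\phi$ be smooth. The Taylor remainder of $\phi e_{N\xi}$ is $O(N^2|y-x|^2)$ uniformly, and it is $O(N)$ for fixed
$y$. By dominated convergence,
$$
   N^{-2}e_{-N\xi}\,\sL(\phi e_{N\xi})\to\ell(\cdot,\xi)^2\phi
$$
pointwise and boundedly, hence in $L^2(\mu)$. In particular $A$ is measurable. Smooth functions form a core for the
bounded limit operator, so the convergence holds in the strong resolvent sense and passes to bounded continuous
functions of the operators \cite[Theorems VIII.25 and VIII.20]{RS}. Since $\sD-\sL^{1/2}$ is bounded, \eqref{eq:symbol}
follows.
\end{proof}

\subsection{The three-term relation modulo compact operators}
For a real affine function $f$, the three-term relation reads $f=f_++f_0+f_-$. Here $f_+$ maps $\CV_n$ to
$\CV_{n+1}$, $f_0$ preserves $\CV_n$, and $f_-=f_+^*$. Thus
\begin{equation}\label{eq:flow}
   e^{i\theta\sD}fe^{-i\theta\sD}=e^{i\theta}f_++f_0+e^{-i\theta}f_-.
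\end{equation}

\begin{prop}\label{prop:comm}
All the operators $f_+$, $f_0$, $f_-$, with $f$ affine, commute with one another modulo compact operators.
\end{prop}

\begin{proof}
Put $f^\flat=[\sD,f]=f_+-f_-$, $B=[f^\flat,h]$ and $\sD_1=\sD+\frac12(\alpha+\beta+1)$. Then
$$
   [[\sL,f],h]=f^\flat h^\flat+h^\flat f^\flat+\sD_1B+B\sD_1.
$$
By Proposition \ref{prop:gen}, $\|\proj_jB\proj_n\|\le C/(j+n+1)$. These blocks have finite rank and vanish for
$|j-n|>2$, so $B$ is compact. So are its components that raise the degree by $2$, $1$ and $0$, namely
$$
   [f_+,h_+],\qquad[f_+,h_0],\qquad[f_+,h_-]-[f_-,h_+].
$$
Taking $h=f$ in the last one shows that $f_+$ is normal in the Calkin algebra. There it commutes with $h_+$, so by
Fuglede's theorem $f_-$ commutes with $h_+$ as well. Taking adjoints gives the remaining relations that involve
$f_\pm$. Finally, the component of degree zero of $[f,h]=0$ shows that $[f_0,h_0]$ is compact.
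\end{proof}

Let $\Sigma$ be the spectrum of the commutative unital $C^*$-algebra that these operators generate in the Calkin
algebra. A character $\chi\in\Sigma$ defines an ellipse $E_\chi$ by
$$
   f(E_\chi(\theta))=e^{i\theta}\chi(f_+)+\chi(f_0)+e^{-i\theta}\chi(f_-).
$$
By \eqref{eq:flow}, $p(E_\chi(\theta))=\chi(e^{i\theta\sD}pe^{-i\theta\sD})\ge0$ for every polynomial $p$ that is
nonnegative on $\Omega$. Hence $E_\chi$ is inscribed. If unit vectors $\psi_j$ tend weakly to $0$, then every limit
point of the states $T\mapsto\la T\psi_j,\psi_j\ra$ vanishes on compact operators. It therefore defines a probability
measure on $\Sigma$.

\begin{prop}\label{prop:leaf}
Every $z\in\CX\setminus\Omega$ is of the form $z=E(iV(z))$ with $E$ extremal. Moreover, $\cosh V(z)\le C(1+|z|)$ on
$\CX$.
\end{prop}

\begin{proof}
The argument is modeled on Schnol's theorem. Let $\sigma=V(z)>0$, and define $b_n\in\CV_n$ by
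$\la p,b_n\ra=e^{-n\sigma}p(z)$ for $p\in\CV_n$. By (a), $\|b_n\|\le C(n+1)^C$. Moreover,
$\limsup\|b_n\|^{1/n}=1$. Otherwise we would have $|p(z)|\le Ce^{\sigma'\deg p}\|p\|_\Omega$ with $\sigma'<\sigma$, and
applying this to powers of $p$ would give $V(z)\le\sigma'$.

The three-term relation at $z$ gives
$$
   f(\bar z)\,b_n=e^{\sigma}f_-b_{n+1}+f_0b_n+e^{-\sigma}f_+b_{n-1}.
$$
For $0<\varepsilon<1$ let $\psi_M=\sum_ne^{-\varepsilon|n-M|}b_n$. Consecutive coefficients have ratio
$1+O(\varepsilon)$, so
$$
   \big\|\big(e^{\sigma}f_-+f_0+e^{-\sigma}f_+-f(\bar z)\big)\psi_M\big\|\le C\varepsilon\|\psi_M\|.
$$
Let $M\to\infty$ along a sequence on which $\|b_M\|^{1/M}\to1$. Then $\psi_M/\|\psi_M\|$ tends weakly to $0$, and the
resulting measure on $\Sigma$ shows that $|E_\chi(i\sigma)-\bar z|\le C\varepsilon$ for some $\chi$. Since $\Sigma$ is
compact, $E_\chi(i\sigma)=\bar z$ for some $\chi$. Equality holds in \eqref{eq:Bern} at this point, so
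$E(\theta)=E_\chi(-\theta)$ is extremal and $E(i\sigma)=z$.

The extremal ellipses form a compact set, and none of them is constant. Hence $|E(i\sigma)|\ge ce^\sigma-C$ for all of
them, which gives the growth bound.
\end{proof}

\section{The Riemannian metric of the domain}

We show first that the extremal ellipses have unit speed for a continuous Riemannian metric on $\Omega^\circ$. We then
show that the metric is analytic and that the ellipses are its geodesics.

\subsection{The Baran metric}
Let $\omega$ be the modulus of continuity of $V$ in a chart.

\begin{lem}\label{lem:cont}
Locally uniformly in real $x$, and for small real $h$ and $y$,
$$
    V(x+h+iy)\le\big(1+C\omega(|h|)\big)V(x+iy).
$$
\end{lem}

\begin{proof}
Fix a small $r$, and let $B=\{z:|\Re z-x|<r,\ |\Im z|<r/2\}$. With $\omega=\omega(|h|)$ and $c$ as in
\eqref{eq:Vbounds}, put
$$
  u(z)=\Big(1-\frac{8\omega}{3cr}\Big)V(z+h)-\frac{4\omega}{3r^2}\big(|\Re z-x|^2-|\Im z|^2\big).
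$$
This function is plurisubharmonic for small $h$. We have $u\le V$ at the real points of $\overline B$. Since
$V(z+h)\le V(z)+\omega$, we also have $u\le V$ on the side $|\Re z-x|=r$. By \eqref{eq:Vbounds}, the same holds on the
top $|\Im z|=r/2$.

By Proposition \ref{prop:leaf}, each nonreal point of $B$ lies on the complexification of an extremal ellipse $E$. The
function $u(E(\zeta))-\Im\zeta$ is subharmonic on $\{\zeta:\Im\zeta>0,\ E(\zeta)\in B\}$ and is at most $0$ on the
boundary. This set is periodic and of bounded height. Hence $u\le V$ in $B$. Now take $z=x+iy$.
\end{proof}

\begin{prop}\label{prop:delta}
For $x\in\Omega^\circ$ the limit $\delta(x,v)=\lim_{t\to0+}V(x+itv)/t$ exists, and it is continuous in $(x,v)$. If
$\delta(x,v)=1$, there is an extremal ellipse with $E(0)=x$ and $E'(0)=v$. An inscribed ellipse satisfies
$\delta(E(\theta),E'(\theta))\le1$ whenever $E(\theta)\in\Omega^\circ$, with equality if and only if it is extremal.
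\end{prop}

\begin{proof}
For an inscribed ellipse with $E(0)=x$, we have $E(i\sigma)=x+O(\sigma^2)+iE'(0)\sinh\sigma$, where the error term is
real. By Lemma \ref{lem:cont},
\begin{equation}\label{eq:vertical}
    V(E(i\sigma))=(1+o(1))\,V\big(x+iE'(0)\sinh\sigma\big),\qquad\sigma\to0+.
\end{equation}
Let $v\ne0$, and write $x+itv=E_t(i\sigma_t)$ as in Proposition \ref{prop:leaf}. By \eqref{eq:Vbounds}, $\sigma_t/t$
tends to some $\lambda>0$ along a sequence $t\to0$. Along a subsequence $E_t$ converges to an extremal ellipse with
$E(0)=x$ and $E'(0)=v/\lambda$. Then \eqref{eq:vertical} shows that $\delta(x,v)$ exists and equals $\lambda$.

By \eqref{eq:vertical} again, the nonnegative superharmonic function $\Im\zeta-V(E(\zeta))$ on the upper half plane has
normal derivative $1-\delta(E(\theta),E'(\theta))$ at $\theta$. The last claim now follows from Hopf's lemma. The
continuity of $\delta$ follows from the compactness of the set of extremal ellipses.
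\end{proof}

\begin{thm}\label{thm:Riem}
There is a continuous Riemannian metric $g$ on $\Omega^\circ$ such that $\delta(x,v)^2=g_x(v,v)$.
\end{thm}

\begin{proof}
We work in a chart, where $\mu$ and the Lebesgue measure have the same null sets. Let $\xi\ne0$ be a covector in the
chart variables, and put $\delta^*(x,\xi)=\max\{\la\xi,v\ra:\delta(x,v)\le1\}$. We prove that
$\delta^*(x,\xi)=\ell(x,\xi)$ for almost every $x$.

Let $0<\rho'<\rho$, and let $F$ be smooth, equal to $1$ on $[0,\rho']$ and supported in $[0,\rho]$. The polynomials
$p_N=F(\sD/N)e_{N\xi}$ have degree at most $\rho N$. By (b) they are uniformly bounded on $\Omega$. By
\eqref{eq:symbol}, $h_N=p_Ne_{-N\xi}$ tends to $F(\ell(\cdot,\xi))$ in measure, hence locally in $L^1(\d x)$. Since
translation is continuous in $L^1$, there is a subsequence along which
$$
    \int_{|y|\le1}|h_N(x+y/N)-1|\,\d y\to0
$$
for almost every $x$ with $\ell(x,\xi)<\rho'$. Fix such an $x$. The holomorphic functions
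$q_N(y)=e_{-N\xi}(x)\,p_N(x+y/N)$ satisfy $|q_N(y)|\le Ce^{\rho NV(x+y/N)}$, so they form a normal family on $\CC^d$.
Their limit is $e_\xi$. By Lemma \ref{lem:cont}, $NV(x+y/N)\to\delta(x,\Im y)$. Hence
$$
   e^{-\la\xi,\Im y\ra}\le Ce^{\rho\,\delta(x,\Im y)},\qquad y\in\CC^d,
$$
which forces $\delta^*(x,\xi)\le\rho$. Taking $\rho'$ and $\rho$ rational gives $\delta^*\le\ell$ almost everywhere.

For the reverse inequality, let $\phi$ be smooth and supported in the chart, with $\|\phi\|_{L^2(\mu)}=1$. Put
$\psi_s=\phi e_{s\xi}$ and $f=\la\xi,\cdot\ra$. Then
$$
   \frac{\d}{\d s}\la\sD\psi_s,\psi_s\ra=\la i[\sD,f]\psi_s,\psi_s\ra,\qquad
   \chi(i[\sD,f])=\la\xi,E_\chi'(0)\ra.
$$
By the Riemann--Lebesgue lemma, $\psi_s\to0$ weakly as $s\to\infty$. Under any of the limiting measures on $\Sigma$,
the point $E_\chi(0)$ has distribution $|\phi|^2\mu$. By Proposition \ref{prop:delta},
$\la\xi,E_\chi'(0)\ra\le\delta^*(E_\chi(0),\xi)$ there. Therefore
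$$
   \int\ell(x,\xi)|\phi|^2\d\mu\le\liminf_{N\to\infty}\frac{\la\sD\psi_N,\psi_N\ra}{N}
   \le\int\delta^*(x,\xi)|\phi|^2\d\mu,
$$
where the first inequality follows from \eqref{eq:symbol}. As $\phi$ is arbitrary, $\ell\le\delta^*$ almost everywhere.

Thus, for almost every $x$, the equality $\delta^*=\ell$ holds for all rational $\xi$, hence for all $\xi$. The convex
hull of the compact set $\{v:\delta(x,v)\le1\}$ is then an ellipsoid, nondegenerate by \eqref{eq:Vbounds}. The set is
star-shaped and contains all extreme points of this ellipsoid, so it equals the ellipsoid. Hence $\delta(x,\cdot)^2$ is
a quadratic form for almost every $x$, and by continuity for every $x$.
\end{proof}

\subsection{Extremal ellipses are geodesics}
Suppose that $g$ has a second order Taylor expansion at a point. Take normal coordinates there for the Taylor
polynomial of $g$, and extend them holomorphically. In these coordinates
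\begin{equation}\label{eq:normal}
   g_x=I+q_x+o(|x|^2),\qquad q_x(x,x)=0,
\end{equation}
where $q_x$ is homogeneous of degree two in $x$. The next lemma shows that $V$ detects the acceleration of an
ellipse.

\begin{lem}\label{lem:third}
In the coordinates \eqref{eq:normal}, let $E$ be extremal and $E(i\sigma)=X+iY$ with $\sigma>0$. Suppose that
$|X|+|Y|=O(\varepsilon)$ and $\operatorname{dist}(X,\RR Y)=o(\varepsilon)$ as $\varepsilon\to0$. Then, uniformly in $E$,
$$
    |Y|=\sigma\Big(1+\tfrac16\sigma^2|E''(0)|^2+o(\varepsilon^2)\Big).
$$
\end{lem}

\begin{proof}
By \eqref{eq:Vbounds}, $\sigma=O(\varepsilon)$. The curve $E$ is holomorphic on a fixed disc, with uniform bounds. Let
$v,w,j$ be its first three derivatives at $0$. Then $X=E(0)+O(\sigma^2)$ and
$Y=\sigma(v-\sigma^2j/6+O(\sigma^4))$.

For real $|\theta|\le\varepsilon$, the point $E(\theta)$ is within $o(\varepsilon)$ of a multiple $O(\varepsilon)v$ of
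$v$, and $E'(\theta)=v+O(\varepsilon)$. Since $E$ has unit speed for $g$, \eqref{eq:normal} gives
$|E'(\theta)|^2=1+o(\varepsilon^2)$. On the other hand,
$$
   |E'(\theta)|^2=|v|^2+2\theta\la v,w\ra+\theta^2\big(|w|^2+\la v,j\ra\big)+O(\varepsilon^3).
$$
Hence $|v|=1+o(\varepsilon^2)$ and $\la v,j\ra=-|w|^2+o(1)$. Substituting these in the formula for $Y$ proves the
lemma.
\end{proof}

\begin{thm}\label{thm:geod}
The metric $g$ is real analytic on $\Omega^\circ$, and each of its unit speed geodesics is an arc of an extremal
ellipse.
\end{thm}

\begin{proof}
All estimates are local, and the ellipses have uniformly bounded derivatives.

\emph{Step 1: $g$ has a second order Taylor expansion almost everywhere.} We use an inequality of Korn's type: if
$1<p<\infty$ and $\partial_v^k[g(v,v)]\in L^p_{\rm loc}$ for every constant vector $v$, then $g\in W^{k,p}_{\rm loc}$.
This is the Calder\'on--Zygmund estimate \cite{St} for a constant coefficient operator with injective symbol. The
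symbol is injective because, for $\xi\ne0$, a quadratic form $G$ with $\la\xi,v\ra^kG(v,v)=0$ for all $v$ must vanish.

Fix $v\ne0$ and put $h(x)=g_x(v,v)^{1/2}$. Follow an extremal ellipse with velocity $v/h(x)$ from $x$ for a time
$\varepsilon$. We arrive at $x'=x+\varepsilon v/h(x)+O(\varepsilon^2)$ with the unit velocity $v/h(x)+O(\varepsilon)$.
Hence $h(x')=h(x)+O(\varepsilon)$. Repeating this step $O(t/\varepsilon)$ times, we arrive within $O(\varepsilon)$ of
$x+tv$, and $h$ has changed by $O(t)$. Letting $\varepsilon\to0$ gives $|h(x+tv)-h(x)|\le Ct$. So
$g\in W^{1,p}_{\rm loc}$ for all $p<\infty$. By Morrey's inequality and the maximal theorem, the function
$H(y)=\sup_{y'}|g_{y'}-g_y|/|y'-y|$, with $y'$ near $y$, is in $L^p_{\rm loc}$ for all $p<\infty$.

Now evaluate the same ellipse at the times $\pm th(x)$. Its positions are $x\pm tv+O(t^2)$, and its velocities are
$(v\pm tw+O(t^2))/h(x)$ with $w$ bounded. Adding the two identities that express unit speed, we get
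$$
  \big|g_{x+tv}(v,v)+g_{x-tv}(v,v)-2g_x(v,v)\big|\le Ct^2\big(1+H(x)+H(x+tv)+H(x-tv)\big).
$$
Thus $\partial_v^2[g(v,v)]\in L^p_{\rm loc}$, and $g\in W^{2,p}_{\rm loc}$ for $p>d$. Such functions have a second
order Taylor expansion almost everywhere \cite[Chapter VIII]{St}.

\emph{Step 2: at such a point $x$, every unit vector $v$ is the velocity of an extremal ellipse $E_{x,v}$ whose
covariant acceleration at $x$ is zero.} Use the coordinates \eqref{eq:normal} at $x$, and let
$u(\zeta)=V(\zeta v)-\Im\zeta$. This function is subharmonic on a small upper half disc and vanishes on its diameter.
By Proposition \ref{prop:leaf}, choose extremal ellipses with $E_\zeta(iV(\zeta v))=\zeta v$. Lemma \ref{lem:third}
gives
$$
   u(\zeta)=-\tfrac16(\Im\zeta)^3|E_\zeta''(0)|^2+o(|\zeta|^2)\Im\zeta.
$$
In particular the normal derivative of $u$ at $0$ is zero. Comparison with the harmonic majorant of $u$ in the half
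disc of radius $\varepsilon$ yields $\int_0^\pi u(\varepsilon e^{i\varphi})\sin\varphi\,\d\varphi\ge0$. Hence the
infimum of $|E_\zeta''(0)|$ over $\zeta=\varepsilon e^{i\varphi}$, $\frac\pi4\le\varphi\le\frac{3\pi}4$, tends to $0$
with $\varepsilon$. A limit of these ellipses is the required $E_{x,v}$.

\emph{Step 3: $g$ is analytic.} Return to the original chart. At the points of Step 1,
$$
    E_{x,v}(\theta)=x+v\sin\theta+w_x(v)(1-\cos\theta),
$$
where $w_x$ is the quadratic map given by the Christoffel symbols at $x$. It is bounded uniformly in $x$, because
$\Omega$ is bounded. The map $\theta v\mapsto E_{x,v}(\theta)$ is therefore analytic. Its derivative at $0$ is the
identity, and its second derivatives are bounded uniformly in $x$. So it has an analytic inverse on a ball about $x$ of
fixed radius. The velocities of the ellipses $E_{x,v}$ then form an analytic vector field $X_x$ on the punctured ball,
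with $g(X_x,X_x)=1$. The direction of $X_x(x')$ differs from that of $x'-x$ by $O(|x'-x|)$.

Given any $x_0$, we can thus choose $d(d+1)/2$ such points $x_k$ near $x_0$ for which the tensors
$X_{x_k}\otimes X_{x_k}$ at $x_0$ form a basis of the symmetric tensors. Near $x_0$, the metric is the solution of the
nonsingular analytic linear system $g(X_{x_k},X_{x_k})=1$.

\emph{Step 4: every extremal ellipse is a geodesic in $\Omega^\circ$.} By Step 3, $E_{x,v}$ is now defined for all $x$,
and $w_x$ is continuous in $x$. Let $E$ be extremal with $E(0)=x_0\in\Omega^\circ$, and let $z=E(i\sigma)$ with
$\sigma>0$ small. For $x$ near $x_0$, define $\sigma'$ and the unit vector $v$ at $x$ by $\Im z=v\sinh\sigma'$. By
Brouwer's theorem, the equation $x=\Re z+(\cosh\sigma'-1)w_x(v)$ has a solution $x=x_0+O(\sigma^2)$. Then
$z=E_{x,v}(i\sigma')$, and $\sigma'=V(z)=\sigma$.

Apply Lemma \ref{lem:third} at $x_0$, with $\varepsilon=\sigma$, to both ellipses. In normal coordinates at $x_0$ it
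gives $|E''(0)|^2=|E_{x,v}''(0)|^2+o(1)$, and the right side tends to $0$ with $\sigma$. So $E$ has zero covariant
acceleration at $x_0$.

Every unit vector is the velocity of an extremal ellipse, so the theorem follows from the uniqueness of geodesics.
\end{proof}

\section{The Jordan algebra of the domain}

The first subsection constructs a Jordan algebra from the geodesics in a small open set. The second shows that this
algebra consists of the affine functions and that $\Omega$ is one of its strata.

\subsection{Functions of degree one along geodesics}
Let $U\subset\Omega^\circ$ be a small geodesic ball. Let $\CA$ be the space of real smooth functions $f$ on $U$ that
satisfy $f'''+f'=0$ along every unit speed geodesic. By Theorem \ref{thm:geod}, $\CA$ contains the affine functions of
$\RR^m$. Its elements are determined by their $2$-jets at the center of $U$, so it is finite dimensional. Define
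\begin{equation}\label{eq:product}
    f\circ h=g(\operatorname{grad}f,\operatorname{grad}h)+fh.
\end{equation}

\begin{prop}\label{prop:Jordan}
With this product, $\CA$ is a Euclidean Jordan algebra with unit $e=1$. Let $x\in U$ and $u\in\CA$ satisfy $u(x)=0$ and
$(u\circ u)(x)=1$. Then, along the geodesic $x(\theta)$ that starts at $x$ with velocity $\operatorname{grad}u$,
\begin{equation}\label{eq:geodQ}
    f(x(\theta))=\big(Q(e\cos\tfrac\theta2+u\sin\tfrac\theta2)f\big)(x),\qquad f\in\CA.
\end{equation}
\end{prop}

\begin{proof}
Give $U\times(0,\infty)$ the metric $\d t^2/t+t\,g$, and write $\hat f=tf$. If $\Gamma$ denotes the dual metric, then
$\Gamma(\d\hat f,\d\hat h)=\widehat{f\circ h}$. This manifold is a metric cone. Its nonradial geodesics project to
geodesics of $U$. If $\theta$ is the arc length of the projection, then $2\sqrt t$ and $\theta/2$ are the polar
coordinates of a uniformly traversed line in the plane. It follows that $f\in\CA$ if and only if $\hat f$ is a
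polynomial of degree at most two along every geodesic of the cone.

Let $F_k$ denote the $k$-th derivative of $\hat f$ along the flow of the Hamiltonian $\Gamma(p,p)$ on the cotangent
bundle, and define $H_k$ likewise from $\hat h$. If $f,h\in\CA$, then $F_3=H_3=0$. With the convention $\{p,x\}=1$ for
the Poisson bracket, $\{F_1,H_0\}=2\,\widehat{f\circ h}$. By the Leibniz rule, the third derivative of this function
along the flow is $3\{F_2,H_2\}$. That derivative is symmetric in $f$ and $h$, while the bracket is antisymmetric. So
it vanishes, and $f\circ h\in\CA$.

For $u\in\CA$, let $u(s)\in\CA$ solve $u'=-u\circ u$ with $u(0)=u$. Then $\hat u(s)$ solves the Hamilton--Jacobi
equation. Hence a trajectory that starts with momentum $\d\hat u$ has momentum $\d\hat u(s)$ at time $s$. Along it, the
derivative of $\hat f$ is $2\,\widehat{u(s)\circ f}$. Differentiating twice more, we find that the first three
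derivatives of $\hat f$ at $s=0$ correspond to
\begin{equation}\label{eq:derivs}
   2M_uf,\qquad 2Q(u)f,\qquad 4\big(M_{u^3}-M_{u^2}M_u-2M_uM_{u^2}+2M_u^3\big)f,
\end{equation}
where $u^3=u\circ u^2$. The third derivative vanishes at every starting point. Thus
$$
    M_{u^3}+2M_u^3=M_{u^2}M_u+2M_uM_{u^2}.
$$
Applied to $u$, this gives $u\circ u^3=u^2\circ u^2$. The derivative of the latter identity in $u$ is
$$
    M_{u^3}+2M_u^3=4M_{u^2}M_u-M_uM_{u^2}.
$$
Subtracting gives $M_uM_{u^2}=M_{u^2}M_u$, the Jordan identity. Since $(f\circ f)(x)\ge f(x)^2$, the algebra is formally
real, hence Euclidean.

By \eqref{eq:derivs}, the value of $\hat f$ at time $s$ on the trajectory from $(x,1)$ is $(Q(e+su)f)(x)$. For
normalized $u$ we have $t=1+s^2$ and $s=\tan\frac\theta2$ on this trajectory, which gives \eqref{eq:geodQ}.
\end{proof}

Let $\CJ\subset\CA$ be the subalgebra generated by the affine functions. Define $\iota:U\to\CJ$ by
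$(\iota(x)|f)=f(x)$. Then $\tr\iota(x)=1$. Also $\iota(x)\in\CJ_+$, since evaluation at $x$ is nonnegative on squares.
Define the linear map
$$
   \pi:\CJ_\CC\to\CC^{m+1},\qquad\pi(y)=\big((y|x_1),\ldots,(y|x_m),\tr y\big),
$$
where $x_1,\ldots,x_m$ are the coordinate functions. When $\tr y\ne0$, write $\pi(y)=(\tr y)\,([y],1)$. Thus
$[\iota(x)]=x$.

By \eqref{eq:derivs}, the tangent space at $y$ of the cone over $\iota(U)$ is $\CJ\circ y$. The vector fields
$y\mapsto u\circ y$ generate the maps $Q(\exp u)$. By (J2) in Appendix \ref{app}, this cone is therefore an open subset
of an orbit $\CO\subset\CJ_+$ of dimension $d+1$.

On $\CO_1=\{y\in\CO:\tr y=1\}$ we use the Bures metric. In it, the tangent vector $u\circ y$ with $(y|u)=0$ has squared
length $(y|u^2)$. This metric is analytic, and \eqref{eq:product} computed in it for linear functions returns the
product of $\CJ$. The map $\iota$ is an isometry. By \eqref{eq:geodQ} and analytic continuation, the unit speed
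geodesics of $\CO_1$ are the curves
\begin{equation}\label{eq:great}
    \theta\mapsto Q(e\cos\tfrac\theta2+u\sin\tfrac\theta2)\,y,\qquad(y|u)=0,\quad(y|u^2)=1.
\end{equation}

\subsection{Identification of the domain}
Let $\CZ$ be the Zariski closure of $\CO$ in $\CJ_\CC$. It is an irreducible cone of dimension $d+1$. By analytic
continuation, it is invariant under $Q(w)$ for all $w\in\CJ_\CC$, and $\pi(\CZ)\subset\widehat\CX$. Let $\CO'$ be the
set of $y\in\CO$ at which $\pi|_\CO$ is an immersion and $[y]$ is a regular point of $\CX$. This set is open, dense and
semialgebraic, and $\pi$ maps it locally diffeomorphically to the real points of $\widehat\CX$.

\begin{prop}\label{prop:good}
For $y\in\overline\CO$, $u\in\CJ$ and $w\in\CC e+\CC u$ with $(y|w^2)\ne0$,
\begin{equation}\label{eq:good}
    |(y|w^2)|\cosh V\big([Q(w)y]\big)=(y|w\circ\bar w).
\end{equation}
Moreover, $y\mapsto[y]$ is a local isometry from $\CO'\cap\CO_1$ to $(\Omega^\circ,g)$.
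\end{prop}

\begin{proof}
Call $y$ good if \eqref{eq:good} holds for all $u$ and $w$. Since $V$ is continuous, good points form a closed cone.
For $y\in\CO_1$ and $u$ normalized as in \eqref{eq:great}, each $w$ in question is a multiple of
$e\cos\frac\zeta2+u\sin\frac\zeta2$ with $\zeta\in\CC$. Since
$|\cos\frac\zeta2|^2+|\sin\frac\zeta2|^2=\cosh\Im\zeta$, the identity \eqref{eq:good} for this $u$ says that the
geodesic \eqref{eq:great} projects to an extremal ellipse. A generic $u$ can be so normalized by adding a multiple of
$e$ and scaling. By Theorem \ref{thm:geod}, the points of the cone over $\iota(U)$ are therefore good.

Suppose that all points of an open set $B\subset\CO$ are good. Let $b=\exp u_0$ and $B'=Q(b)B$. We claim that all
points of $B'$ are good. Take $y\in B'$. For $u$ close to $b^{-1}$, the point $y'=Q(u)y$ lies in $B$. For
$w\in\CC e+\CC u$ and $w'=w\circ u^{-1}\in\CC e+\CC u^{-1}$, we have $Q(w)y=Q(w')y'$ and
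$(y|w\circ\bar w)=(y'|w'\circ\bar w')$. Hence \eqref{eq:good} holds at $y$ for an open set of $u$.

Taking $w=e$ shows that $[y]\in\Omega$. As $B'$ is open, $[y]\in\Omega^\circ$ for $y\in B'\cap\CO'$. Normalize such a
point $y$ to have trace one. An open set of unit tangent vectors at $y$ project to velocities of extremal ellipses,
which are unit vectors for $g$. Two quadratic forms that agree on an open set are equal. So the projection is a local
isometry on this part of $\CO_1$. It then maps all geodesics \eqref{eq:great} through $y$ to geodesics of $g$, and these
are extremal ellipses by Theorem \ref{thm:geod}. Thus the points of $B'\cap\CO'$ are good, and the claim follows by
density.

The maps $Q(\exp u_0)$ generate a group that is transitive on $\CO$. Hence every point of $\overline\CO$ is good, and
the same argument gives the isometry on all of $\CO'\cap\CO_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
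Sufficiency is Theorem \ref{thm:formula}. For necessity we show that $\pi$ maps $\CZ$ isomorphically onto
$\widehat\CX$.

Let $Y\in\CZ$. By (J3), $Y=Q(e^{iv})y$ with $v\in\CJ$ and $y\in\CJ_+$. Then $y\in\CZ\cap\CJ_+=\overline\CO$ by (J2). If
$\cos v$ is invertible, then $Y=Q(e+i\tan v)Q(\cos v)y$ and $(Q(\cos v)y\,|\,e+\tan^2v)=\tr y$. So \eqref{eq:good} gives
\begin{equation}\label{eq:Vglobal}
    |\tr Y|\cosh V([Y])=\tr y\qquad\hbox{whenever }\tr Y\ne0.
\end{equation}
By continuity this holds for all $v$. It has two consequences.

First, the growth bound in Proposition \ref{prop:leaf} gives $|Y|\le C\tr y\le C|\pi(Y)|$. This holds on a dense subset
of $\CZ$, hence on $\CZ$. So $\pi$ vanishes on $\CZ$ only at the origin, and $\pi:\CZ\to\widehat\CX$ is a finite
morphism. It is surjective, because both varieties are irreducible of the same dimension.

Second, suppose that $\pi(Y)=(tx,t)$ with $x\in\Omega$ and $t>0$. Then \eqref{eq:Vglobal} gives $\tr Y=\tr y$, and so
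$(y|e-\cos2v)=0$. Let $p$ be the sum of the spectral idempotents of $v$ for which the eigenvalue has sine zero. Then
$(y|e-p)=0$, so $y=Q(p)y$. Thus $Y=Q(e^{iv}\circ p)y$, and $e^{iv}\circ p$ is real. Hence $Y\in\overline\CO$. Together
with the case $w=e$ of \eqref{eq:good}, this shows that
\begin{equation}\label{eq:image}
    \Omega=\{[y]:y\in\overline\CO,\ \tr y=1\}.
\end{equation}

Now consider the points $(tx,t)$, with $x\in U$ and $t>0$, that do not lie in $\pi(\overline\CO\setminus\CO')$. The
excluded set is semialgebraic of dimension at most $d$, so these points are Zariski dense in $\widehat\CX$. By the second
consequence, the fiber of $\CZ$ over such a point consists of points $ty$ with $y\in\CO'\cap\CO_1$. Near such a $y$,
the identity
$$
   (y'|f)=f([y']),\qquad y'\in\CO_1,
$$
holds for affine $f$. The projection is a local isometry, so by \eqref{eq:product} the identity passes from $f$ and $h$
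to $f\circ h$. It therefore holds for all $f\in\CJ$, which means that $y=\iota(x)$. So these fibers are single points,
and the finite morphism $\pi$ is birational.

Since $\widehat\CX$ is normal, $\pi:\CZ\to\widehat\CX$ is an isomorphism. It respects the grading, so every linear form
on $\CZ$ is the pullback of a linear form on $\CC^{m+1}$. In other words, every $f\in\CJ$ agrees on $U$ with an affine
function. Hence $\dim\CJ=m+1$, and $\pi$ is a linear isomorphism. By \eqref{eq:image} and (J2), it maps a Jordan stratum
onto $\Omega$.
\end{proof}

\begin{rem}
Normality was used only in the last paragraph. Without it, the proof shows that $\Omega$ is the image of a Jordan
stratum under an affine map that is birational between the Zariski closures. We do not know which of these images have
an addition formula.
\end{rem}

\appendix
\section{Euclidean Jordan algebras}\label{app}

Unless another source is given, the following facts can be found in \cite[Chapters II--IV, VII, VIII, X, XI]{FK}.

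\subsection{Orbits}
\begin{enumerate}[(J1)]
\item A finite dimensional real unital Jordan algebra is Euclidean if a sum of squares vanishes only when all its terms
do. The cone $\CJ_+$ is then self-dual, and $M_u$ and $Q(u)$ are symmetric. If $u$ and $v$ are polynomials in one
element, then $Q(u\circ v)=Q(u)Q(v)$. If $y\in\CJ_+$, $p$ is an idempotent and $(y|e-p)=0$, then $y=Q(p)y$.
\item Consider the group generated by the maps $Q(\exp u)=\exp(2M_u)$, $u\in\CJ$. Its orbits in $\CJ_+$ are the sets
$\CO=\{y:\rank y_i=\kappa_i,\ 1\le i\le s\}$. Each is a connected analytic semialgebraic manifold with tangent space
$\CJ\circ y$ at $y$, and $u\circ y=0$ if and only if $(y|u^2)=0$. The closure $\overline\CO$ is given by
$\rank y_i\le\kappa_i$. It is cut out of $\CJ_+$ by polynomial equations, and it is invariant under $Q(u)$ for all
$u\in\CJ$.
\item Every element of $\CJ_\CC$ is of the form $Q(e^{iv})y$ with $v\in\CJ$ and $y\in\CJ_+$.
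\end{enumerate}

\subsection{Riesz measures and Bessel functions}
Let $\CJ$ be simple, of rank $r$ and Peirce constant $a$. The polynomials on $\CJ$ decompose into spaces $\CP_\mb$,
indexed by the partitions $\mb$ with at most $r$ parts. Their kernels $K_\mb$ for the Fischer inner product are
symmetric and satisfy
$$
   \sum_{|\mb|=j}K_\mb(x,y)=\frac{(x|y)^j}{j!},\qquad K_\mb(x,y)=\frac{C_\mb(z_1^2,\ldots,z_r^2)}{|\mb|!}.
$$
In the second formula $x,y\in\CJ_+$, the $z_j^2$ are the eigenvalues of $Q(x^{1/2})y$, and $C_\mb$ is the Jack
polynomial of index $2/a$. Adding zero variables does not change $C_\mb$, and it vanishes if $\mb$ has more parts than
there are nonzero variables.

Let $(\nu)_\mb=\prod_j(\nu-(j-1)a/2)_{m_j}$. For $\nu=\kappa a/2$ with $1\le\kappa<r$, and for $\nu>(r-1)a/2$, there is a
positive measure $R_\nu$ such that
\begin{equation}\label{eq:Laplace}
    \int e^{-(u|y)}p(y)\,\d R_\nu(y)=(\nu)_\mb\det(u)^{-\nu}p(u^{-1}),\qquad p\in\CP_\mb,
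\end{equation}
for $u$ in the interior of $\CJ_+$. It has a positive density on the orbit of rank $\kappa$ in the first case, and on the
orbit of rank $r$ in the second. For $\nu=\dim\CJ/r$ it is a multiple of the Lebesgue measure on $\CJ_+$.

Finally, let $\kappa\ge1$ and $\nu\ge\frac12((\kappa-1)a+1)$. Then there is a probability measure $\tau$ on
$[-1,1]^\kappa$ such that
\begin{equation}\label{eq:Rosler}
    \sum_\mb\frac{C_\mb(z_1^2,\ldots,z_\kappa^2)}{(\nu)_\mb\,|\mb|!}=\int_{[-1,1]^\kappa}e^{2\la z,u\ra}\,\d\tau(u),
\end{equation}
where the sum is over partitions with at most $\kappa$ parts. Indeed, the left side is the Dunkl--Bessel function of
type $B_\kappa$ at the pair $2z$, $(1,\ldots,1)$, for the nonnegative multiplicities $\nu-\frac12((\kappa-1)a+1)$ and
$\frac a2$; see \cite[Section 4]{R07}. The integral representation is R\"osler's positivity theorem \cite{R99}.

\begin{thebibliography}{99}

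\bibitem{BOZ} D. Bakry, S. Orevkov and M. Zani, Orthogonal polynomials and diffusion operators,
\emph{Ann. Fac. Sci. Toulouse Math.} \textbf{30} (2021), 985--1073.

\bibitem{Ba} M. Baran, Plurisubharmonic extremal functions and complex foliations for the complement of convex sets in
$\RR^n$, \emph{Michigan Math. J.} \textbf{39} (1992), 395--404.

\bibitem{BLMR} D. Burns, N. Levenberg, S. Ma'u and Sz. R\'ev\'esz, Monge--Amp\`ere measures for convex bodies and
Bernstein--Markov type inequalities, \emph{Trans. Amer. Math. Soc.} \textbf{362} (2010), 6325--6340.

\bibitem{CJS} F. M. Ciaglia, J. Jost and L. Schwachh\"ofer, Information geometry, Jordan algebras, and a coadjoint
orbit-like construction, arXiv:2112.09781.

\bibitem{DX} C. F. Dunkl and Y. Xu, \emph{Orthogonal Polynomials of Several Variables}, 2nd ed., Cambridge Univ. Press,
2014.

\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford Univ. Press, 1994.

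\bibitem{Kl} M. Klimek, \emph{Pluripotential Theory}, Oxford Univ. Press, 1991.

\bibitem{KS} H. L. Krall and I. M. Sheffer, Orthogonal polynomials in two variables,
\emph{Ann. Mat. Pura Appl.} \textbf{76} (1967), 325--376.

\bibitem{LS} L. Lempert and R. Sz\H{o}ke, Global solutions of the homogeneous complex Monge--Amp\`ere equation and
complex structures on the tangent bundle of Riemannian manifolds, \emph{Math. Ann.} \textbf{290} (1991), 689--712.

\bibitem{Pi} F. Piazzon, Laplace Beltrami operator in the Baran metric and pluripotential equilibrium measure: the ball,
the simplex and the sphere, arXiv:1703.08392.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics I}, Academic Press, 1980.

\bibitem{R99} M. R\"osler, Positivity of Dunkl's intertwining operator, \emph{Duke Math. J.} \textbf{98} (1999),
445--463.

\bibitem{R07} M. R\"osler, Bessel convolutions on matrix cones, \emph{Compos. Math.} \textbf{143} (2007), 749--779.

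\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ.
Press, 1970.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{X99} Y. Xu, Summability of Fourier orthogonal series for Jacobi weight on a ball in $\RR^d$,
\emph{Trans. Amer. Math. Soc.} \textbf{351} (1999), 2439--2458.

\bibitem{X20} Y. Xu, Orthogonal polynomials and Fourier orthogonal series on a cone,
\emph{J. Fourier Anal. Appl.} \textbf{26} (2020); arXiv:1905.07587.

\bibitem{X21} Y. Xu, Orthogonal structure and orthogonal series in and on a double cone or a hyperboloid,
\emph{Trans. Amer. Math. Soc.} \textbf{374} (2021); arXiv:1912.07533.

\bibitem{X26} Y. Xu, Addition formula for two families of orthogonal polynomials in several variables,
arXiv:2610.05314.

\bibitem{Ze} A. Zeriahi, Fonction de Green pluricomplexe \`a p\^ole \`a l'infini sur un espace de Stein parabolique et
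applications, \emph{Math. Scand.} \textbf{69} (1991), 89--126.

\end{thebibliography}

\end{document}
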